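\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\br}[1]{\left\langle#1\right\rangle}
\newcommand{\Lam}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}

\begin{document}

\title[A short proof of microscopic propagation bounds]{A short proof of the microscopic propagation bound for long-range lattice bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lemm, Rubiliani and Zhang proved a thermodynamically stable bound on the speed of particle transport for lattice bosons with power-law hopping. We give a short, elementary proof of their theorem for all moments at once. It rests on one observable that is exactly monotone in time, and it needs no commutator expansion, no Gr\"onwall argument, and no induction on scales or moments. For the $p$-th moment in dimension $d$, the proof only requires the decay exponent to exceed $\frac{3d}{2}+2-\frac1{2p}$. An example shows that this threshold cannot be lowered.
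\end{abstract}

\maketitle

\section{Introduction}

Consider bosons on a finite set $\Lam\subset\Rb^d$ that evolve according to
\begin{equation}\label{SE}
i\partial_t\psi_t=H_\Lam\psi_t .
\end{equation}
The Hamiltonian consists of hopping terms that decay like $|x-y|^{-\al}$ and an arbitrary interaction that depends only on the occupation numbers. Let $N_{B_r}$ count the particles in the ball of radius $r$.

The main theorem of Lemm, Rubiliani and Zhang \cite{LRZ} concerns initial states of density at most $\lambda$. It says that for every speed $v$ above the first moment $\kappa$ of the hopping matrix, and for $\eta\gtrsim\max(r,1)$,
\begin{equation}\label{MVB0}
\sup_{0\le t<\eta/v}\br{\psi_t,N_{B_r}^p\psi_t}\le(1+C\eta^{-1})\br{\psi_0,N_{B_{r+\eta}}^p\psi_0}+C\lambda^p .
\end{equation}
The constant depends on neither the volume nor the number of particles. The original proof bootstraps a commutator expansion, removes the remainder by a downward induction on length scales, and reaches higher moments by a further induction on $p$.

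In this paper we prove \eqref{MVB0} without these steps. We write down a travelling weight $w_t$ that satisfies the one-particle matrix inequality $\partial_tw_t+i[J,w_t]\le0$, where $J$ is the hopping matrix. This inequality passes to products of $w_t$ over distinct particles, and $N_{B_r}^p$ is bounded by a sum of such products. What remains is to estimate that sum at time zero.

\subsection{Organization}
Section \ref{secSetup} contains the model, the main result (Theorem \ref{thmMain}), and a comparison with earlier work. Section \ref{secPrelim} introduces the profile of the weight and the observable. Section \ref{secOne} treats one particle, and Section \ref{secMany} completes the proof. The examples in Section \ref{secSharp} concern optimality and are not used in the proof.

\subsection{Notation}
We set $B_h=\{x\in\Lam:|x|\le h\}$ and $s_+=\max(s,0)$. A set $X\subset\Lam$ has cardinality $|X|$ and indicator function $\chi_X$. Functions are identified with multiplication operators. The letter $C$ denotes positive constants that may change from line to line and depend only on the parameters listed in Theorem \ref{thmMain}.

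\section{Setup and Main Results}\label{secSetup}

Let $\Lam\subset\Rb^d$, $d\ge1$, be a finite set whose points are at mutual distance at least $1$. On the bosonic Fock space $\mathcal F(\ell^2(\Lam))$, with creation and annihilation operators $a_x^*,a_x$, let
\begin{equation}\label{H}
H_\Lam=\sum_{x,y\in\Lam}J_{xy}a_x^*a_y+V .
\end{equation}
The matrix $J$ is Hermitian, and $V$ is any real function of the occupation numbers $n_x=a_x^*a_x$. We write $N_X=\sum_{x\in X}n_x$ and $\br{A}_t=\br{\psi_t,A\psi_t}$, where $\psi_t=e^{-itH_\Lam}\psi_0$.

\subsection{Assumptions and main result}
As in \cite{LRZ}, the initial state obeys the density bound
\begin{equation}\label{UDB}
\br{N_X^p}_0\le(\lambda|X|)^p\qquad(X\subset\Lam),
\end{equation}
the hopping obeys
\begin{equation}\label{Jcond}
|J_{xy}|\le C_J|x-y|^{-\al}\qquad(x\ne y),
\end{equation}
and the reference speed is
\begin{equation}\label{kappa}
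\kappa=\max_{x\in\Lam}\sum_{y\in\Lam}|J_{xy}||x-y| .
\end{equation}

\begin{theorem}[Main result]\label{thmMain}
Let $p\ge1$ be an integer, and suppose \eqref{Jcond} holds with
\begin{equation}\label{alCond}
\al>\al_p:=\frac{3d}{2}+2-\frac1{2p}.
\end{equation}
Given $v>\kappa$ and $\delta_0>0$, there is $C=C(\al,d,C_J,v,v-\kappa,\delta_0,p)$ with the following property. If $\lambda,R,r>0$, $R-r>\max(\delta_0r,1)$, and $\psi_0$ satisfies \eqref{UDB}, then
\begin{equation}\label{MVB}
\sup_{0\le t<(R-r)/v}\br{N_{B_r}^p}_t\le\left(1+C(R-r)^{-1}\right)\br{N_{B_R}^p}_0+C\lambda^p .
\end{equation}
\end{theorem}

This contains \cite[Thm.~2.1]{LRZ}, which assumes $\al>\max\{3dp/2+1,\,2d+1\}$. Indeed,
\[
\al_1=\tfrac{3d+3}2\le2d+1,\qquad \al_p<\tfrac{3d}2+2\le3d+1\le\tfrac{3dp}2+1\quad(p\ge2).
\]
We have made the dependence of $C$ on the margin $v-\kappa$ explicit. It is implicit in \cite{LRZ}, where Step 5 of Section 4.1 divides by this margin, and it cannot be avoided (Remark \ref{remMargin}).

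Apart from the endpoint, condition \eqref{alCond} is optimal.

\begin{proposition}\label{propSharp}
If $0<\al<\al_p$, there are $C_J,v,\delta_0$ for which \eqref{MVB} holds with no uniform constant $C$, even among systems with $\Lam\subset\Zb^d$, $V=0$ and $\kappa\le v/2$.
\end{proposition}

\subsection{Literature review and discussion}
Transport of interacting bosons into initially empty regions was bounded in \cite{SHOE}. For short-range hopping, Kuwahara, Vu and Saito \cite{KVS} controlled all moments of the local particle number in general states. For long-range hopping, Faupin, Lemm and Sigal \cite{FLS1,FLS2} introduced adiabatic spacetime localization observables (ASTLOs), which descend from the propagation observables of Sigal and Soffer \cite{SS}. The multiscale version of their method in \cite{LRZ} gave \eqref{MVB0}. Three later works are especially close to the present one.

\begin{enumerate}
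\item[(i)] Lemm, Rubiliani and Zhang \cite{LRZ2} reach all $\al>d+1$ by a refined multiscale argument; see also \cite{RSK}. They assume $v>12\kappa$ and two-sided density bounds. Their prefactor does not tend to $1$ when $vt\approx R-r$, so there is no conflict with Proposition \ref{propSharp}.
\item[(ii)] Lemm and Rubiliani \cite{LR} streamline the ASTLO proof for nearest-neighbour hopping. They keep the bootstrap and both inductions.
\item[(iii)] Elgart and Lemm \cite{EL} have the simplest earlier approach that we know of. They avoid the multiscale induction by using weights of infinite extent, for which the differential inequalities close; such weights also appear in \cite{CGM}. In \cite[Sect.~3]{EL} the weight is static. Commutators with powers of the weighted number operator are bounded by induction on the power, and the resulting integral inequality is iterated. Their Appendix A extends the technique to power-law hopping with $\al>d$. Our comparison of methods and prefactors is based on their Section 3 only.
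\end{enumerate}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
Hopping&Prefactor&Induction on&Ref.\\
\hline
$\al>\max\{3dp/2+1,2d+1\}$&$1+C/\eta$&scales, moments&\cite{LRZ}\\
$\al>d+1$&$\exp(CR^{-d}+vt/\eta)$&scales, moments&\cite{LRZ2}\\
nearest neighbour&$C$&scales, moments&\cite{LR}\\
finite range&$\exp(Cpt/R)$&moments&\cite[Sect.~3]{EL}\\
$\al>\al_p$&$1+C/\eta$&none&this paper\\
\hline
\end{tabular}
\medskip
\caption{Bounds on the $p$-th moment, with $\eta=R-r$. In the fourth row the observable is a weighted number operator with decay length $R$.}
\end{table}

\subsection{Proof strategy and key challenges}
The prefactor in \eqref{MVB} must be $1+O(\eta^{-1})$ for times of order $\eta$, at every speed above $\kappa$. A Gr\"onwall estimate with rate of order $\eta^{-1}$ is too weak for this. We arrange instead that the time derivative has no error terms at all.

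The first source of errors is the cutoff function. From \cite[Lem.~2.2]{FLS2} we take the idea of comparing a difference $F(s)-F(s')$ with $|s-s'|\sqrt{F'(s)F'(s')}$ and then applying the Schur test. If $F'$ has compact support, this comparison leaves a remainder. As in \cite{EL}, we give up compact support. Our profile approaches both of its limits at a polynomial rate, and the comparison then holds globally (Lemma \ref{lemProfile}). The motion of the weight absorbs the entire commutator.

The second source of errors is the $p$-th power. The expansion of $(\sum_jw(x_j))^p$ contains higher powers of the weight of a single particle. We count each particle only once in each product. This changes nothing for an indicator function, and it makes every term a tensor product, to which the one-particle inequality applies directly. The device is the classical passage to factorial moments. Exponential weights that factorize over the particles were used for macroscopic transport in \cite{FLSZ}.

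The proof relies on no result from these papers.

\subsection{Future directions}
We leave open the endpoint $\al=\al_p$. The hopping matrices behind Proposition \ref{propSharp} depend on the length scale, so it is also natural to ask for the optimal exponent for a fixed translation-invariant $J$.

\section{Preliminaries}\label{secPrelim}

Condition \eqref{alCond} says that the interval $(d+1-\frac1p,\;2\al-2d-3)$ is nonempty. Let $\beta$ be its midpoint and put $\gamma=(\beta+1)/2$. Then $\beta,\gamma>1$ and
\begin{equation}\label{beta}
\beta-d>1-\tfrac1p,\qquad \al-1-\gamma>d .
\end{equation}
The open balls of radius $1/2$ around the points of $\Lam$ are disjoint. Comparison with an integral therefore gives
\begin{equation}\label{sum}
\sum_{y\in\Lam:\,|y-z|\ge h}|y-z|^{-b}\le C_{b,d}\,h^{d-b}\qquad(z\in\Rb^d,\ h\ge1,\ b>d).
\end{equation}

\subsection{The profile}
Define a positive, decreasing $C^1$ function $F$ on $\Rb$ by
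\begin{equation}\label{Fdef}
F(s)=\int_s^\infty g(\sigma)\,d\sigma,\qquad g(s)=(1+|s|)^{-2}(1+s_+)^{1-\beta}.
\end{equation}
Its two tails are
\begin{equation}\label{tails}
F(s)=\beta^{-1}(1+s)^{-\beta},\qquad F(-\infty)-F(-s)=(1+s)^{-1}\qquad(s\ge0).
\end{equation}

\begin{lemma}\label{lemProfile}
If $|s-s'|\le h$, then $|F(s)-F(s')|\le h(1+h)^\gamma\sqrt{g(s)g(s')}$.
\end{lemma}

\begin{proof}
We may assume $s'=s+h$. The second factor of $g$ is nonincreasing, and the first has the primitive $\sigma/(1+|\sigma|)$. Hence
\[
F(s)-F(s')\le(1+s_+)^{1-\beta}\,\frac{h+s'|s|-s|s'|}{(1+|s|)(1+|s'|)} .
\]
The quantity $s'|s|-s|s'|$ vanishes unless $s<0<s'$, in which case it equals $2|s|s'\le h^2$. So the numerator is at most $h(1+h)$. Finally, $1+s'_+\le(1+h)(1+s_+)$ gives
\[
(1+s_+)^{1-\beta}\le(1+h)^{\frac{\beta-1}2}(1+s_+)^{\frac{1-\beta}2}(1+s'_+)^{\frac{1-\beta}2}.\qedhere
\]
\end{proof}

\subsection{First quantization}
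The Hamiltonian conserves the particle number. Its $N$-particle part is the restriction to symmetric functions of the Hermitian matrix
\begin{equation}\label{HN}
H_N=\sum_{j=1}^NJ^{(j)}+V_N(x_1,\dots,x_N)\qquad\text{on }\ell^2(\Lam^N)=\ell^2(\Lam)^{\otimes N}.
\end{equation}
Here $A^{(j)}$ denotes $A$ acting on the $j$-th factor, and $V_N$ is a real function. The operator $\sum_xf(x)n_x$ acts as multiplication by $\sum_jf(x_j)$.

All observables below are nonnegative and conserve the particle number. Inequalities between their expectations can therefore be proved for each $N$, in finite dimension, and then summed over $N$. No questions of domain arise.

\subsection{The observable}
For $f:\Lam\to[0,\infty)$, let $M(f)$ act on the $N$-particle sector as multiplication by the symmetric function
\begin{equation}\label{Mdef}
\boxed{M(f)=\sum_{i_1,\dots,i_p=1}^N\ \prod_{j\in\{i_1,\dots,i_p\}}f(x_j).}
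\end{equation}
The product runs over the \emph{set} $\{i_1,\dots,i_p\}$, so a repeated index contributes one factor. For example, $M(f)=\sum_{i\ne j}f(x_i)f(x_j)+\sum_jf(x_j)$ when $p=2$. Since $\chi_X^2=\chi_X$, and since each product has at most $p$ factors,
\begin{equation}\label{Mprop}
M(\chi_X)=N_X^p,\qquad M(f_1)\le a^pM(f_2)\quad\text{if }f_1\le af_2\text{ and }a\ge1 .
\end{equation}

\section{The one-particle estimate}\label{secOne}

In this section and the next, we work under the hypotheses of Theorem \ref{thmMain} and write $\eta=R-r>1$.

\begin{proposition}\label{propWeight}
There are functions $w_t:\Lam\to(0,\infty)$, continuously differentiable in $t$, such that
\begin{align}
&\partial_tw_t+i[J,w_t]\le0\quad\text{on }\ell^2(\Lam),\label{w1}\\
&w_t\ge\chi_{B_r}\quad\text{for }0\le t\le\eta/v,\label{w2}\\
&w_0\le1+C\eta^{-1},\quad\text{and}\quad w_0(x)\le C|x|^{-\beta}\ \text{ for }|x|>R.\label{w3}
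\end{align}
\end{proposition}

\begin{proof}
1. Let $v'=(v+\kappa)/2$ and $c=(v-v')/(2v)$. For $\ell\ge1$, consider the symmetric matrix
\[
K_{xy}=|J_{xy}||x-y|\left(1+|x-y|/\ell\right)^\gamma .
\]
By convexity, $(1+h/\ell)^\gamma\le1+(1+h)^\gamma/\ell$ for $h\ge0$. Thus \eqref{Jcond}, \eqref{beta} and \eqref{sum} give $\sum_yK_{xy}\le\kappa+C/\ell$. We fix $\ell$, independently of $r$, $R$ and $\Lam$, so large that $\sum_yK_{xy}\le v'$ for all $x$. Now set
\[
w_t(x)=\frac{F(s_t(x))}{Z},\qquad s_t(x)=\frac{|x|+v't-R+c\eta}{\ell},\qquad Z=F(-c\eta/\ell).
\]

2. Put $G_x=g(s_t(x))/(Z\ell)$, so that $\partial_tw_t(x)=-v'G_x$. Lemma \ref{lemProfile} with $h=|x-y|/\ell$ gives $|J_{xy}||w_t(x)-w_t(y)|\le K_{xy}\sqrt{G_xG_y}$. Hence, for $\varphi\in\ell^2(\Lam)$,
\[
\br{\varphi,i[J,w_t]\varphi}\le\sum_{x,y}K_{xy}\,\frac{G_x|\varphi(x)|^2+G_y|\varphi(y)|^2}{2}\le v'\sum_xG_x|\varphi(x)|^2 .
\]
This is \eqref{w1}.

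3. If $|x|\le r$ and $t\le\eta/v$, then $\ell s_t(x)\le-\eta+v'\eta/v+c\eta=-c\eta$. This proves \eqref{w2}.

Since $Z\ge F(0)=1/\beta$, the second identity in \eqref{tails} gives $w_0\le F(-\infty)/Z\le1+\beta\ell/(c\eta)$. Finally, $\eta>\delta_0r$ implies $c\eta\ge c'R$, where $c'=c\delta_0/(1+\delta_0)<1$. For $|x|>R$ we thus have $\ell s_0(x)\ge|x|-R+c'R\ge c'|x|$, and the first identity in \eqref{tails} gives $w_0(x)\le(c'|x|/\ell)^{-\beta}$. This proves \eqref{w3}.
\end{proof}

\section{Proof of Theorem \ref{thmMain}}\label{secMany}

We need two properties of the observable \eqref{Mdef}. They are proved in Sections \ref{secPf1} and \ref{secPf2}.

\begin{proposition}\label{propMono}
If $w_t\ge0$ satisfies \eqref{w1}, then $\br{M(w_t)}_t\le\br{M(w_0)}_0$ for all $t\ge0$.
\end{proposition}

\begin{proposition}\label{propSplit}
Let $\eps:\Lam\to[0,\infty)$ vanish on $B_R$, and put $E=\sum_x\eps(x)n_x$. Then
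\[
M(\chi_{B_R}+\eps)\le(1+C\eta^{-1})N_{B_R}^p+C\left(E+\eta^{p-1}E^p\right).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Take $w_t$ from Proposition \ref{propWeight} and let $\eps=w_0\chi_{\Lam\setminus B_R}$. By \eqref{w3} we have $w_0\le(1+C\eta^{-1})(\chi_{B_R}+\eps)$. For $0\le t\le\eta/v$, it follows from \eqref{w2}, \eqref{Mprop} and the two propositions that
\begin{equation}\label{chain}
\br{N_{B_r}^p}_t\le\br{M(w_t)}_t\le\br{M(w_0)}_0\le(1+C\eta^{-1})\br{N_{B_R}^p}_0+C\br{E+\eta^{p-1}E^p}_0 .
\end{equation}
Since $R>\eta>1$, the bounds \eqref{w3}, \eqref{sum} and \eqref{beta} give
\[
m:=\sum_x\eps(x)\le CR^{d-\beta}\le C\eta^{-(p-1)/p}.
\]
As $n_x$ takes values in the nonnegative integers, \eqref{UDB} gives $\br{n_x}_0\le\br{n_x^p}_0\le\lambda^p$. H\"older's inequality gives $E^p\le m^{p-1}\sum_x\eps(x)n_x^p$. Therefore
\[
\br{E+\eta^{p-1}E^p}_0\le(m+\eta^{p-1}m^p)\lambda^p\le C\lambda^p ,
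\]
and \eqref{chain} yields \eqref{MVB}.
\end{proof}

\subsection{Proof of Proposition \ref{propMono}}\label{secPf1}
Fix $N$ and $S\subset\{1,\dots,N\}$, and let $W_t=\prod_{j\in S}w_t^{(j)}$ on $\ell^2(\Lam^N)$. This operator commutes with $V_N$ and with $J^{(j)}$ for $j\notin S$. So
\[
\partial_tW_t+i[H_N,W_t]=\sum_{j\in S}\left(\partial_tw_t+i[J,w_t]\right)^{(j)}\prod_{k\in S\setminus\{j\}}w_t^{(k)}\le0,
\]
because each summand is the tensor product of one nonpositive matrix with nonnegative ones. Thus $e^{itH_N}W_te^{-itH_N}\le W_0$ for $t\ge0$. Summing over the terms of \eqref{Mdef}, taking expectations, and summing over $N$ proves the claim.\qed

\subsection{Proof of Proposition \ref{propSplit}}\label{secPf2}
Both sides are multiplication operators, so we fix a configuration $(x_1,\dots,x_N)$. Write $f=\chi_{B_R}+\eps$ and $A=N_{B_R}$, so that $\sum_jf(x_j)=A+E$.

The tuples in \eqref{Mdef} whose particles all lie in $B_R$ contribute $A^p$. The index set of any other tuple is a disjoint union $\{j\}\cup S$ with $x_j\notin B_R$ and $|S|\le p-1$. Each index set comes from at most $p^p$ tuples. Hence
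\begin{align*}
M(f)-A^p&\le p^p\sum_j\eps(x_j)\sum_{|S|\le p-1}\ \prod_{k\in S}f(x_k)\\
&\le p^pE(1+A+E)^{p-1}\le C\left(E+EA^{p-1}+E^p\right).
\end{align*}
Distinguishing the cases $\eta E\le A$ and $\eta E>A$ shows that $EA^{p-1}\le\eta^{-1}A^p+\eta^{p-1}E^p$. Since $\eta>1$, the claim follows.\qed

\medskip
The proof of Theorem \ref{thmMain} is now complete.

\section{Proof of Proposition \ref{propSharp}}\label{secSharp}

1. Let $V=0$, and let $\psi_0$ be the coherent state of $\varphi\in\ell^2(\Lam)$. Then $\psi_t$ is the coherent state of $\varphi_t=e^{-itJ}\varphi$, in which $N_X$ has the Poisson distribution with mean $\|\chi_X\varphi_t\|^2$. The $p$-th moment $T(m)$ of a Poisson variable with mean $m$ is a monic polynomial of degree $p$ with nonnegative coefficients. In particular, if $|\varphi|\le1$, then \eqref{UDB} holds with $\lambda^p=T(1)$.

2. Raising $\al$ strengthens \eqref{Jcond}, so we may assume $d+1\le\al<\al_p$. For an integer $L\ge2$, let
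\[
r=dL,\quad R=2dL,\quad X=\{1,\dots,L\}^d,\quad Y=X+(R,0,\dots,0),\quad\Lam=X\cup Y .
\]
Then $B_r=B_R=X$. Set $J_{xy}=J_{yx}=L^{-\al}$ for $x\in X$ and $y\in Y$, and let all other entries vanish. Distances in $\Lam$ are at most $3dL$, so \eqref{Jcond} holds with $C_J=(3d)^\al$, and $\kappa\le3d$. We take $v=6d$, $\delta_0=1/2$ and $t=L/7<(R-r)/v$.

3. Let $\varphi=b\chi_X+i\chi_Y$ with $b=L^{(1/p-d)/2}\le1$. Since $J\chi_X=L^{d-\al}\chi_Y$ and $J\chi_Y=L^{d-\al}\chi_X$, we have $\varphi_t=b\cos\theta+\sin\theta$ on $X$, where $\theta=L^{d+1-\al}/7\le1/7$. So $m_t=\|\chi_X\varphi_t\|^2$ satisfies $m_0=L^{1/p}$ and $m_t-m_0\ge L^db\sin2\theta\ge L^db\theta$. Consequently,
\[
T(m_t)-T(m_0)\ge m_0^{p-1}(m_t-m_0)\ge\tfrac17L^{\al_p-\al}.
\]
On the other hand, $T(m_0)\le T(1)L$, so \eqref{MVB} would give $T(m_t)-T(m_0)\le2CT(1)$. This fails for large $L$.\qed

\begin{remark}\label{remMargin}
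Coherent states also show that $C$ must depend on $v-\kappa$. Take $d=1$, $v=2$, $C_J=1$, and nearest-neighbour hopping $J_{x,x\pm1}=\pm i\sigma$ with $0<\sigma<1$, so that $\kappa=2\sigma$. Let $r=L^3$, $R=2L^3$ and $\varphi=\chi_{\{R+1,\dots,R+L\}}$.

If \eqref{MVB} were uniform in $\sigma$, it would persist in the limit $\Lam\uparrow\Zb$, $\sigma\uparrow1$, $t\uparrow L^3/2$. In that limit $\varphi_t(x)=\sum_y\mathsf J_{y-x}(L^3)\varphi(y)$, where $\mathsf J_k$ is the Bessel function. By the Airy asymptotics \cite[\S\S10.19--10.20]{DLMF}, there is $c_0>0$ such that $\mathsf J_k(L^3)\ge c_0/L$ for large $L$ and $0\le k-L^3\le2L$. Hence $\varphi_t(x)\ge c_0$ for $r-L<x\le r$. It follows that $\br{N_{B_r}^p}_t\ge c_0^2L$, although $\br{N_{B_R}^p}_0=0$ and $\lambda$ is fixed.
\end{remark}

\end{document}
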